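\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Spec}{Sp}
\DeclareMathOperator{\sign}{sign}

\title[Minimal tori without surgery]{Minimal tori in three-spheres of positive Ricci curvature: a proof without surgery}
\author{Claude}
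\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X. Li and Z. Wang proved that a three-sphere of positive Ricci curvature contains four embedded minimal tori, and nine with prescribed Morse indices if the metric is bumpy. We give a simpler proof. It takes place in the space of smooth embedded spheres and tori with a weak topology, in which a handle can disappear without being cut. It uses no surgery, no families of singular surfaces, and no form of the Smale conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau} asked in 1982 whether every Riemannian three-sphere contains four embedded minimal spheres. The min-max theory of Simon--Smith \cite{Smi,CD} produces one. The multiplicity one theorem of Wang--Zhou \cite{WZ} produces four when the metric is bumpy or has positive Ricci curvature.

The corresponding question for tori goes back to White \cite{Whi89,Whi91}, who found one embedded minimal torus in every metric of positive Ricci curvature. From the fact that the Clifford tori form a copy of $\RP^2\times\RP^2$, he also deduced that a nearly round metric has five, and nine if it is bumpy. Our purpose is to give a simpler proof of the following theorem.

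\begin{theorem}[Li--Wang \cite{LW}]\label{thm:main}
Every metric of positive Ricci curvature on $S^3$ admits at least four embedded minimal tori. If the metric is also bumpy, it admits nine distinct embedded minimal tori whose Morse indices are $5,6,6,7,7,7,8,8,9$.
\end{theorem}

Independently, Chu--Li \cite{CL} obtained five tori in place of four, an improvement that we do not reprove. Chu--Li--Wang \cite{CLW1,CLW2} extended their method to higher genus. All these proofs start from \cite{WZ}, as does ours. That theorem identifies a min-max value with the area of a minimal surface, but it bounds neither the genus nor the index from below. For such bounds one must simplify families of surfaces that are only weakly close to a minimal one. Li--Wang do this with the interpolation theory of Ketover--Liokumovich \cite{KL}, and they also use Hatcher's proof of the Smale conjecture. The papers \cite{CL,CLW1,CLW2} perform neck-pinch surgeries in families of singular surfaces.

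We work instead in the space $\cT$ of smooth embedded tori and spheres, together with the empty surface, with the topology of flat and varifold convergence. Let $\cS\subset\cT$ consist of the spheres and the empty surface.

\begin{theorem}\label{thm:morse}
For a bumpy metric of positive Ricci curvature on $S^3$, the number of embedded minimal tori of index $k$ is at least $\dim H_k(\cT,\cS;\mathbb Z_2)$.
\end{theorem}

The plan of proving Morse inequalities for tori relative to spheres, and of finding the relative classes in the round metric, is that of \cite{LW}. It builds on the Morse theory of Marques--Neves \cite{MN21} and Marques--Montezuma--Neves \cite{MMN}.

\subsection{Sketch of the proof}
Min-max theory is used once, to push \emph{smooth} families down through an interval containing no critical value (Theorem \ref{thm:WZ}). It follows that the isotopies which push down a single surface form a weakly contractible space. A selection lemma of Weiss then chooses such isotopies continuously over any family in $\cT$, even one in which the genus jumps.

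This observation replaces the interpolation theory. Given $\Sigma\in\cT$, choose an auxiliary metric in which $\Sigma$ is strictly stable, a device also used in \cite[\S2.2]{LW}. Push a nearby family down infinitely many times. Each surface moves by isotopy and converges in $\cT$ to $\Sigma$, and any extra handle vanishes in the limit. The observation also lets us concentrate a family near a minimal surface, by pushing it down in a slightly larger metric. So we need no further appeal to almost minimizing varifolds and no separate upper bound for the index.

A minimal surface of index $k$ now accounts for at most one $k$-cell, and the cell of a sphere lies in $\cS$. This gives Theorem \ref{thm:morse}. Nine classes in $H_*(\cT,\cS)$ are detected by the moments of degree at most two of the region that a surface bounds.

\subsection{Outline of the paper}
Section \ref{sec:prelim} lists the results we quote and proves the interpolation theorem. Section \ref{sec:critical} describes the passage through a critical level, and Section \ref{sec:morse} proves Theorem \ref{thm:morse}. In Section \ref{sec:homology} we construct the homology classes and prove Theorem \ref{thm:main}.

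\section{Preliminaries}\label{sec:prelim}

Minimal surfaces are closed, connected and embedded. Homology and cohomology are singular, with $\mathbb Z_2$ coefficients. Given a metric $g$ on $S^3$, we write $A$ for area, $\Per$ for perimeter and $|\cdot|$ for volume.

The \emph{sides} of a sphere or torus are the two components of its complement. The sides of the empty surface are $\emptyset$ and $S^3$. Let $\cF(\Gamma,\Gamma')$ be the least value of $|\Omega\sd\Omega'|$ over sides $\Omega$ of $\Gamma$ and $\Omega'$ of $\Gamma'$. We give $\cT$ the distance
\[
\cF(\Gamma,\Gamma')+|A(\Gamma)-A(\Gamma')|.
\]
By Reshetnyak's continuity theorem, convergence in $\cT$ is flat convergence together with varifold convergence. Hence the topology does not depend on $g$, and $\Diff(S^3)$ acts continuously. The choice of a side defines a double cover of $\cT$, whose class we denote by $\lambda\in H^1(\cT)$. For $0\le a\le\infty$ put $\cT^a=\{A<a\}$ and $\cS^a=\cS\cap\cT^a$.

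\begin{lemma}\label{lem:closed}
$\cS$ is closed in $\cT$.
\end{lemma}

\begin{proof}
Let $\Gamma_j$ converge to a torus $T$. By Alexander duality, the two sides of $T$ contain embedded loops $\gamma,\gamma'$ with nonzero linking number. Foliate thin tubes around them by parallel copies. The area of $\Gamma_j$ in these tubes tends to zero, so all but a vanishing fraction of the copies miss $\Gamma_j$. Since the sides converge in volume, for large $j$ some copies of $\gamma$ and $\gamma'$ lie on opposite sides of $\Gamma_j$. The sides of an element of $\cS$ have trivial first homology, so $\Gamma_j\notin\cS$.
\end{proof}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] If $\Ric_g>0$, every minimal surface in $S^3$ is unstable, and any two intersect \cite{Fra}.
\item[(F2)] If $g_j\to g$ smoothly and $\Ric_g>0$, every sequence of $g_j$-minimal spheres or tori has a subsequence converging smoothly, with multiplicity one, to a $g$-minimal surface \cite{CS}; see also \cite{Whi91}.
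\item[(F3)] Bumpy metrics, whose minimal surfaces are all nondegenerate, are dense \cite{Whi91}. A bumpy metric on $S^3$ has finitely many minimal spheres and tori below any given area \cite{EM,Sha}.
\item[(F4)] In the round metric, the minimal spheres are the equators \cite{Alm} and the minimal tori are the Clifford tori \cite{Bre}. Their areas are $4\pi$ and $2\pi^2$.
\end{enumerate}

\subsection{Min-max theory}
Let $\Spec(g)$ be the set of sums $\sum m_iA(\Gamma_i)$, where the $\Gamma_i$ are disjoint minimal spheres or tori, the $m_i$ are positive integers, and $m_i=1$ if $\Gamma_i$ is unstable. If $\Ric_g>0$, this is the set of areas of minimal spheres and tori, by (F1). If $g$ is bumpy, it meets each bounded interval in a finite set, by (F3).

Let $\mathscr E$ be the space of embedded spheres, or the space of embedded tori, with a chosen side and with the \emph{smooth} topology. Put $\mathscr E^b=\{A<b\}\subset\mathscr E$ and $I=[0,1]$.

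\begin{theorem}[Wang--Zhou]\label{thm:WZ}
Let $g$ be any metric on $S^3$, let $n\ge0$ and $0<b\le\infty$, and let $\Phi:I^n\to\mathscr E^b$ be continuous. Let $\Pi$ be its homotopy class in $\mathscr E^b$ relative to $\partial I^n$, and put $L=\inf_{\Psi\in\Pi}\max A\circ\Psi$. If $L>0$ and $A\circ\Phi<L$ on $\partial I^n$, then $L\in\Spec(g)$.
\end{theorem}

For $b=\infty$ this is \cite[Theorem 7.2]{WZ}, which includes the genus bound of \cite{Ket}. The case of finite $b$ is not stated there, but the proof covers it unchanged, for the following reason. The proof applies min-max over $\Pi$ to functionals $A_{g'}-\eps\int_\Omega h$, with $g'$ close to $g$ and $\eps\to0$. It requires of $\Pi$ only that two operations on minimizing sequences do not lead out of it. One is tightening \cite[Theorem 2.7]{WZ}, along which the functional does not increase. The other is the Almgren--Pitts deformation \cite[Theorem 3.8 and Lemma 3.10]{WZ}, along which it increases by an arbitrarily small amount. Since $L<b$, both take place in $\mathscr E^b$. Homotopy classes with an area bound are used in the same way in \cite[\S3.2]{LW}.

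A \emph{family} is a continuous map $\Phi:X\to\cT$ from a finite simplicial complex. A \emph{deformation} of $\Phi$ is a homotopy $\Phi_t$, starting at $\Phi$, such that $\Phi_t(x)\in\cS$ whenever $\Phi(x)\in\cS$. An \emph{isotopy} is a deformation of the form $\Phi_t(x)=\psi_{x,t}(\Phi(x))$, where $\psi:X\times I\to\Diff(S^3)$ is continuous and $\psi_{x,0}=\mathrm{id}$. Every class in $H_*(\cT^b,\cS^b)$ is carried by a family, and a deformation within $\cT^b$ does not change the class.

\begin{proposition}\label{prop:regular}
Let $0<a<b\le\infty$ and $[a,b)\cap\Spec(g)=\emptyset$. Every family $\Phi:X\to\cT^b$ can be isotoped within $\cT^b$ into $\cT^a$, keeping fixed any subcomplex $Z$ with $\Phi(Z)\subset\cT^a$. In particular, $H_*(\cT^a,\cS^a)\to H_*(\cT^b,\cS^b)$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:WZ}, every map $(I^n,\partial I^n)\to(\mathscr E^b,\mathscr E^a)$ is homotopic relative to $\partial I^n$ to a map into $\mathscr E^a$. Thus $\mathscr E^a\subset\mathscr E^b$ is a weak homotopy equivalence. For $x\in X$ put
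\[
G^a_x=\{\psi\in\Diff(S^3):A(\psi(\Phi(x)))<a\}.
\]
If $\Phi(x)\neq\emptyset$, choose a side of it. The orbit map $\Diff(S^3)\to\mathscr E$ is a Serre fibration by the isotopy extension theorem, so $G^a_x\subset G^b_x$ is also a weak homotopy equivalence. If $\Phi(x)=\emptyset$, this is trivially true.

Let $\mathscr P$ be the space of paths $(\psi_t)_{t\in I}$ in $\Diff(S^3)$ that start at the identity, and let
\[
Y=\{(x,\psi)\in X\times\mathscr P:\ \psi_t\in G^b_x\text{ for all }t,\ \psi_1\in G^a_x\}.
\]
The fiber of $Y\to X$ over $x$ is the homotopy fiber of $G^a_x\subset G^b_x$, so it is weakly contractible. Since $Y$ is open in $X\times\mathscr P$, the map $Y\to X$ is a microfibration: homotopies of discs can be lifted for a short time. A microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Wei}. Hence the section over $Z$ given by the constant path extends over $X$, and the extension is the required isotopy. It follows that $\cT^a\subset\cT^b$ and $\cS^a\subset\cS^b$ are weak homotopy equivalences.
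\end{proof}

\subsection{Local minimality}
The next lemma is a form of White's local min-max theorem \cite{Whi94}. We prove it by the penalization method of \cite{CiL,AFM}.

\begin{lemma}\label{lem:min}
Let $\Sigma$ be a minimal surface with side $\Omega$ and area $c$. Let $\eta:S^3\to\R^k$ be smooth, where $k\ge0$, and put $P(G)=\int_G\eta-\int_\Omega\eta$. Suppose that the second variation satisfies $\delta^2A(w)>0$ for all nonzero $w\in H^1(\Sigma)$ with $\int_\Sigma w\eta=0$. Then there is $r>0$ such that $\Per(G)>c$ for every Caccioppoli set $G$ with $P(G)=0$ and $0<|G\sd\Omega|\le r$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $\frac12\delta^2A(w)+K|\int_\Sigma w\eta|^2\ge K^{-1}\|w\|_{H^1}^2$ for some large $K$. Put $J=\Per+K|P|^2$. Taylor expansion shows that $J(G)>c$ whenever $G$ is obtained from $\Omega$ by moving its boundary to a nonzero normal graph of small $C^1$ norm. Also, the divergence theorem, applied to an extension of the unit normal of length at most one, gives $\Lambda>0$ with
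\begin{equation}\label{eq:calib}
\Per(G)\ge c-\Lambda|G\sd\Omega|\quad\text{for all }G.
\end{equation}

If the lemma fails, there are sets with $J\le c$ at distances $\eps_j\to0$ from $\Omega$, with $\eps_j>0$. Let $G_j$ minimize
\[
J(G)+2\Lambda\bigl||G\sd\Omega|-\eps_j\bigr|
\]
among all Caccioppoli sets. The minimum is at most $c$, so \eqref{eq:calib} gives $|G_j\sd\Omega|\le2\eps_j$. Moreover $\Per(G_j)\le\Per(G)+C|G\sd G_j|$ for all $G$, with $C$ independent of $j$. When sets with this property converge in volume to a smooth domain, their boundaries converge as $C^1$ graphs, by the regularity theory of almost minimal boundaries (see \cite[Part III]{Mag} and \cite[\S4]{AFM}). Since $J(G_j)\le c$, we get $G_j=\Omega$ for large $j$. But then the minimum is $c+2\Lambda\eps_j>c$.
\end{proof}

\subsection{Interpolation theorem}

\begin{theorem}\label{thm:interp}
Every neighborhood $\cN$ of an element $\Sigma\in\cT$ contains an open neighborhood $\cN'$ such that each family in $\cN'$ can be deformed, within $\cN'$, to the constant family $\Sigma$.
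\end{theorem}

\begin{proof}
If $\Sigma$ is a torus, we may assume $\cN\cap\cS=\emptyset$ by Lemma \ref{lem:closed}. The statement does not involve a metric, so we are free to choose one. If $\Sigma\ne\emptyset$, take a metric of the form $dz^2+(1+z^2)g_\Sigma$ near $\Sigma$, so that $\Sigma$ is minimal and strictly stable. A nearby bumpy metric has a strictly stable minimal surface close to $\Sigma$. Pulling back by a diffeomorphism, we obtain a bumpy metric $g$ in which $\Sigma$ itself is minimal and strictly stable. If $\Sigma=\emptyset$, take any bumpy metric.

Let $c=A(\Sigma)$, and let $r$ be given by Lemma \ref{lem:min} with $k=0$. For $\Sigma=\emptyset$, the conclusion of that lemma holds with any $r<|S^3|$. Put
\[
\mc W_\delta=\{\Gamma\in\cT^{c+\delta}:\cF(\Gamma,\Sigma)\le r\}.
\]
These sets shrink to $\Sigma$ as $\delta\to0$. Indeed, let $\Gamma_j\in\mc W_{1/j}$. Suitable sides subconverge to a set of perimeter at most $c$, which must be a side of $\Sigma$ by the choice of $r$. Lower semicontinuity then gives $A(\Gamma_j)\to c$.

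Fix $\delta$ so small that $\mc W_\delta\subset\cN\cap\{\cF(\cdot,\Sigma)<r\}$ and $(c,c+\delta)\cap\Spec(g)=\emptyset$. Then $\cN'=\mc W_\delta$ is open and closed in $\cT^{c+\delta}$. So, for $\delta_j=2^{-j}\delta$, Proposition \ref{prop:regular} isotopes any family in $\mc W_{\delta_j}$ into $\mc W_{\delta_{j+1}}$, within $\mc W_{\delta_j}$. Perform these isotopies in turn on the time intervals $[1-2^{-j},1-2^{-j-1}]$, $j\ge0$. The resulting homotopy converges uniformly to $\Sigma$ as $t\to1$, so it extends continuously to $t=1$. The genus is constant for $t<1$, and $\cN'$ meets $\cS$ only if $\Sigma\in\cS$. Thus the homotopy is a deformation.
\end{proof}

\section{Passing a critical level}\label{sec:critical}

Throughout this section $\Ric_g>0$, and $\Sigma$ is a nondegenerate minimal sphere or torus of area $c$ and index $k\ge1$. We fix $b\in(c,\infty)$ and assume that no other minimal sphere or torus has area in $[c,b]$.

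Let $z\in C^\infty(S^3)$ vanish only on $\Sigma$ and equal the signed distance to $\Sigma$ near $\Sigma$. The \emph{excess} of $\Gamma\in\cT$ is
\[
\bE(\Gamma)=\int_\Gamma e^2,\qquad e=\bigl(z^2+|\nabla^\Gamma z|^2\bigr)^{1/2}.
\]
It is continuous under varifold convergence, and positive unless $\Gamma$ is $\Sigma$ or $\emptyset$.

\subsection{Opening a hole}
Call a sequence $\Gamma_j\in\cT$ \emph{thin} if it converges to $\Sigma$ as varifolds, with multiplicity one, while $\cF(\Gamma_j,\emptyset)\to0$. Roughly speaking, such surfaces cover half of $\Sigma$ twice. Marques--Neves \cite[\S4]{MN21} remove them by means of the regularity of almost minimizing varifolds. We use an explicit isotopy, in the spirit of the catenoid estimate \cite{KMN}.

\begin{lemma}\label{lem:hole}
Let $U$ be an open set that meets $\Sigma$, and let $\eps>0$. There is $\tau>0$ with the following property. If $\Gamma_j$ is a thin sequence and $j$ is large, then for $\Gamma=\Gamma_j$ there is an isotopy $\psi_t$ of $S^3$, supported in $U$, with $\psi_0=\mathrm{id}$ and
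\begin{equation}\label{eq:hole}
A(\psi_t(\Gamma))<A(\Gamma)+\eps\,\bE(\Gamma)-t^2\qquad\text{for }0\le t\le\tau.
\end{equation}
\end{lemma}

\begin{proof}
Choose Fermi coordinates $(x,z)\in\overline D_{2\ell}\times[-\ell,\ell]$ on a box in $U$, where $D_r\subset\R^2$ is the disc of radius $r$, such that the area form of $\Sigma$ is $dx$. Fix a smooth $\zeta:\R\to[0,1]$, supported in $(-\ell,\ell)$, with $\zeta(0)=1$. Constants $C$ depend only on $g$, $\Sigma$ and these choices.

\emph{Step 1: there are many holes.} For $p\in D_\ell$, let $N(p)$ be the number of points of $\Gamma_j$ on the segment $\{p\}\times[-\ell,\ell]$. Call $p$ a \emph{hole} if $N(p)=0$. By the area formula and varifold convergence, $\int_{D_\ell}N\to\pi\ell^2$, and the segments that meet $\Gamma_j$ in $\{|z|\ge\ell/2\}$ have measure $o(1)$. Almost every other segment with $N=1$ crosses $\Gamma_j$ transversally, and so has length at least $\ell/2$ in each side. One side has volume $o(1)$, so $\{N=1\}$ has measure $o(1)$. Since $\{N\ge2\}$ has measure at most $\pi\ell^2/2+o(1)$, the holes have measure at least $\pi\ell^2/3$ for large $j$.

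\emph{Step 2: the isotopy.} Let $R\in(0,\ell)$, to be chosen, and put $\tau=R/4$. Let $\beta$ be smooth and nonincreasing, with $\beta=1$ on $[0,R/2]$, $\beta=0$ on $[R,\infty)$ and $|\beta'|\le4/R$. Use cylindrical coordinates $(\rho,\phi,z)$ about a hole $p$. For $0\le t\le\tau$, let $\psi_t$ keep $\phi$ and $z$ fixed and replace $\rho$ by
\[
r=\bigl(\rho^2+t^2\zeta(z)^2\beta(\rho)\bigr)^{1/2}.
\]
Its horizontal Jacobian is $rr_\rho/\rho=1-t^2m$, where
\[
m=\frac{\zeta^2|\beta'|}{2\rho},\qquad 0\le t^2m\le\frac tR\le\frac14,\qquad\int_\Sigma m=\pi.
\]
The map is singular on the axis, but $\Gamma$ misses a thin tube around the axis. Inside this tube, multiply $\beta$ by a nondecreasing cutoff that vanishes near $\rho=0$. This makes $\psi_t$ a smooth isotopy of $S^3$ and does not change its effect on $\Gamma$.

\emph{Step 3: the area.} We work at points of $\Gamma$ in $Z=\{\rho<R,\ |z|<\ell\}$, since $\psi_t$ is the identity outside $Z$. There
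\[
0\le r-\rho\le t,\qquad 0\le1-r_\rho\le 2t/\rho,\qquad |rr_z|\le Ct^2.
\]
In the Euclidean frame $e_\rho,e_\phi,e_z$ of the coordinates, $\Lambda^2D\psi_t$ multiplies $e_\rho\wedge e_\phi$ by $1-t^2m$ and $e_\rho\wedge e_z$ by $r_\rho$. It sends $e_\phi\wedge e_z$ to $(r/\rho)\,e_\phi\wedge(e_z+r_ze_\rho)$. Hence $\Lambda^2D\psi_t-(1-t^2m)\mathrm{Id}$ has norm at most $Ct/\rho$ and annihilates horizontal $2$-vectors.

Let $\xi$ be a $g$-unit $2$-vector tangent to $\Gamma$. Its nonhorizontal part has size at most $Ce$. The $x$-derivative of $|\xi|_{g(x,z)}$ vanishes when $z=0$ and $\xi$ is horizontal, so it too is bounded by $Ce$. Since $\psi_t$ moves $x$ by at most $t$, the Jacobian of $\psi_t$ along $\Gamma$ is at most
\[
(1-t^2m)(1+Cte)+Cte/\rho\le1-t^2m+Cte/\rho.
\]
Therefore
\[
A(\psi_t(\Gamma))-A(\Gamma)\le-t^2\int_\Gamma m+Ct\,\mc I(p),\qquad \mc I(p)=\int_{\Gamma\cap Z}\frac e\rho.
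\]
By varifold convergence, $\int_{\Gamma_j}m\to\pi$ uniformly in $p$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\[
\int_{D_\ell}\mc I(p)\,dp\le2\pi R\int_\Gamma e\le CR\,\bE(\Gamma)^{1/2}.
\]
So Step 1 provides a hole with $\mc I(p)\le CR\,\bE(\Gamma)^{1/2}$. For this hole and large $j$,
\[
A(\psi_t(\Gamma))-A(\Gamma)\le-2t^2+CRt\,\bE(\Gamma)^{1/2}\le-t^2+C^2R^2\,\bE(\Gamma).
\]
Choose $R$ with $C^2R^2<\eps$. Since $\bE(\Gamma)>0$, we obtain \eqref{eq:hole}.
\end{proof}

\subsection{Deformation theorem}

\begin{theorem}\label{thm:deform}
Let $\cN$ be a neighborhood of $\Sigma$ in $\cT$. Every family $\Phi:X\to\cT^b$ can be isotoped within $\cT^b$ into $\cT^c\cup\cN$.
\end{theorem}

\begin{proof}
\emph{Step 1: a larger metric.} For small $s>0$, let $A'$ be the area in the metric
\[
g'=(1+sz^2)g+s\,dz^2.
\]
Its area element is at least $(1+se^2)^{1/2}$ times that of $g$. So $A'\ge A+2\kappa\bE$, where $\kappa=s/6$. The surface $\Sigma$ is $g'$-minimal, and $A'(\Sigma)=c$. By (F2) and the nondegeneracy of $\Sigma$, we can fix $s$ so small that $\Ric_{g'}>0$, that $A'\circ\Phi<b$, and that no other $g'$-minimal sphere or torus has $g'$-area in $[c,b]$. For each large $j$, Proposition \ref{prop:regular} isotopes $\Phi$, within $\{A'<b\}\subset\cT^b$, to a family $\Phi_j$ with $A'\circ\Phi_j<c+1/j<b$.

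\emph{Step 2: tightening.} We recall the usual tightening map (cf.\ \cite{CD}) on the compact space of varifolds $V$ in $(S^3,g')$ of mass at most $b$. Take a $C^1$-dense sequence of smooth vector fields $Y_i$ and rapidly decreasing weights $a_i>0$. Put
\[
Y_V=-\sum a_i\,\delta V(Y_i)\,Y_i,\qquad d(V)=\sum a_i\,\delta V(Y_i)^2.
\]
For $t\le1$, the flow of $Y_V$ changes the mass of $V$ by at most $-t\,d(V)+Ct^2$, with $C$ large and independent of $V$. Run it until time $d(V)/2C$. This isotopy depends continuously on $V$ and never raises the mass above its initial value. It is trivial if $V$ is stationary, and strictly lowers the mass otherwise.

Let $\Psi_j$ be the result of tightening $\Phi_j$. Put
\[
A^*=A+\kappa\bE,\qquad K_j=\{x\in X:A^*(\Psi_j(x))\ge c\}.
\]
If $x_j\in K_j$ and $\Gamma_j=\Psi_j(x_j)$, then
\[
c+\kappa\bE(\Gamma_j)\le A'(\Gamma_j)\le A'(\Phi_j(x_j))<c+1/j.
\]
So $\bE(\Gamma_j)\to0$, and tightening has lowered the mass by $o(1)$. Hence any varifold limit of $\Phi_j(x_j)$ is $g'$-stationary and is also the limit of $\Gamma_j$. It has mass $c$ and zero excess, so it equals $\Sigma$ by the constancy theorem. Any limit of sides of $\Gamma_j$ has no perimeter off $\Sigma$, so it is a side of $\Sigma$ or of $\emptyset$. Thus every subsequence of $\Gamma_j$ has a further subsequence that either converges to $\Sigma$ in $\cT$ or is thin.

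\emph{Step 3: removing the thin surfaces.} Let $n=\dim X$, and choose disjoint open sets $U_0,\dots,U_n$ that meet $\Sigma$. Let $\tau$ be given by Lemma \ref{lem:hole} for all of them, with $\eps=\kappa/(n+1)$. Let $K'$ and $K''$ be the compact subsets of $K_j$ on which $\cF(\Psi_j(x),\emptyset)$ is, respectively, at least and at most $\frac12\cF(\Sigma,\emptyset)$. By Step 2, we can fix $j>\tau^{-2}$ so large that:
\begin{itemize}
\item $K'\cap K''=\emptyset$ and $\Psi_j(K')\subset\cN$;
\item for $x\in K''$, the surface $\Psi_j(x)$ admits an isotopy satisfying \eqref{eq:hole} in each $U_i$.
\end{itemize}

For a fixed isotopy, \eqref{eq:hole} is an open condition on $\Gamma$. So we can cover $K''$ by finitely many open sets $O\subset X\setminus K'$, with labels $i(O)\in\{0,\dots,n\}$, having two properties. Sets with the same label are disjoint, and for each $O$ a single isotopy $\psi^O$, supported in $U_{i(O)}$, satisfies \eqref{eq:hole} on all of $\Psi_j(O)$. (Take open stars of vertices in the barycentric subdivision of a fine triangulation, and label each barycenter by the dimension of its simplex.) Choose continuous functions $t_O:X\to[0,\tau]$, supported in $O$, with $\max_Ot_O=\tau$ on $K''$.

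Apply the isotopies $\psi^O$ to $\Psi_j(x)$ simultaneously, up to the times $t_O(x)$. At most $n+1$ of them act, and their supports are disjoint, so the changes in area add. By \eqref{eq:hole}, the area never exceeds $A^*(\Psi_j(x))<c+1/j$, and its final value is at most
\[
A^*(\Psi_j(x))-\max_Ot_O(x)^2.
\]
This is less than $c$ both on $K''$ and off $K_j$. On $K'$ nothing has moved.
\end{proof}

\subsection{Attaching a cell}
The order of the steps in the next proof, first along the unstable directions and then by interpolation, is taken from \cite{MN21}.

\begin{proposition}\label{prop:cell}
The cokernel of $H_i(\cT^c,\cS^c)\to H_i(\cT^b,\cS^b)$ has dimension at most one. It vanishes unless $\Sigma$ is a torus and $i=k$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a side of $\Sigma$, with outer normal $\nu$. Let $\eta_1,\dots,\eta_k\in C^\infty(S^3)$ restrict to orthonormal eigenfunctions spanning the negative space of $\delta^2A$. Since $\Sigma$ is nondegenerate, Lemma \ref{lem:min} applies; let $P$ and $r$ be as in that lemma. Extend $\eta_i\nu$ to vector fields $Y_i$, and let $F_v$ be the time-one flow of $\sum v_iY_i$. Then $v\mapsto A(F_v\Sigma)$ has a nondegenerate local maximum at $0$, and $P(F_v\Omega)=v+O(|v|^2)$.

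The function $a_\Gamma(v)=A(F_v\Gamma)$ depends continuously, in $C^2$, on $\Gamma\in\cT$. So there are a closed ball $B\subset\R^k$ about $0$ and a neighborhood $\cN$ of $\Sigma$ with the following properties. For $\Gamma\in\cN$, with side $G$ close to $\Omega$:
\begin{itemize}
\item $a_\Gamma$ is concave and less than $b$ on $B$, and less than $c$ on $\partial B$;
\item $|F_vG\sd\Omega|\le r$ on $B$, and $v\cdot P(F_vG)>0$ on $\partial B$.
\end{itemize}
By Brouwer's theorem, $P(F_vG)=0$ for some $v\in B$, so $\max_Ba_\Gamma\ge c$. If $A(\Gamma)<c$, concavity therefore forces $\nabla a_\Gamma(0)\ne0$. In that case let $w(\Gamma)\in\partial B$ point in the direction of $-\nabla a_\Gamma(0)$. Concavity gives
\begin{equation}\label{eq:down}
a_\Gamma(t\,w(\Gamma))\le A(\Gamma)<c\qquad\text{for }0\le t\le1.
\end{equation}

Let $\cN'\subset\cN$ be given by Theorem \ref{thm:interp}, and let $\Phi:X\to\cT^b$ be a family. By Theorem \ref{thm:deform}, we may assume that it maps $K=\{A\circ\Phi\ge c\}$ into $\cN'$. After subdivision, $K$ lies in the interior of a subcomplex $X'$ with $\Phi(X')\subset\cN'$. Let $h_t$ deform $\Phi|_{X'}$ to $\Sigma$ within $\cN'$. Choose a continuous $u:X\to[0,3]$, supported in the interior of $X'$, with $u=3$ on $K$. Put $w=w(\Phi(x))$ where $0<u<3$, and define
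\[
\Psi(x)=\begin{cases}
F_{uw}(\Phi(x)),&0\le u\le1,\\
F_w(h_{u-1}(x)),&1\le u\le2,\\
F_{(3-u)w}(\Sigma),&2\le u\le3.
\end{cases}
\]
On $X'$ this has the form $F_{v(x)}(h_{t(x)}(x))$, where $v$ and $t$ are continuous and vanish on $\{u=0\}$. Scaling $v$ and $t$ by a factor that runs from $0$ to $1$ deforms $\Phi$ to $\Psi$ within $\cT^b$.

On $\{u\le2\}$ we have $A\circ\Psi<c$, by \eqref{eq:down} and the bound on $\partial B$. So $\Psi$ factors through the space $\widehat\cT$ obtained by attaching the cell $B$ to $\cT^c$ along the map $v\mapsto F_v\Sigma$ of $\partial B$. Let $\widehat\cS\subset\widehat\cT$ be the preimage of $\cS$. We have shown that $H_*(\widehat\cT,\widehat\cS)\to H_*(\cT^b,\cS^b)$ is onto.

If $\Sigma$ is a sphere, then $\widehat\cS=\cS^c\cup B$, and $H_*(\cT^c,\cS^c)\cong H_*(\widehat\cT,\widehat\cS)$ by excision. If $\Sigma$ is a torus, then $\widehat\cS=\cS^c$. In this case the cokernel of $H_i(\cT^c,\cS^c)\to H_i(\widehat\cT,\cS^c)$ embeds in $H_i(\widehat\cT,\cT^c)\cong H_i(B,\partial B)$.
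\end{proof}

\section{Morse inequalities for the pair}\label{sec:morse}

Call a metric \emph{generic} if it has positive Ricci curvature and its minimal spheres and tori are nondegenerate, with pairwise distinct areas. By (F2), these surfaces are then finite in number.

\begin{proposition}\label{prop:morse}
Let $g$ be generic and $0\le a<b\le\infty$. The dimension of the cokernel of $H_k(\cT^a,\cS^a)\to H_k(\cT^b,\cS^b)$ is at most the number of minimal tori of index $k$ with area in $[a,b)$.
\end{proposition}

\begin{proof}
The dimension of the cokernel is subadditive under composition. So it suffices to treat three kinds of interval. Intervals with $a>0$ that miss $\Spec(g)$ are covered by Proposition \ref{prop:regular}. Short intervals starting at a point of $\Spec(g)$ are covered by Proposition \ref{prop:cell}.

Finally, suppose that $a=0$ and $[0,b)$ misses $\Spec(g)$. By Proposition \ref{prop:regular} and the isoperimetric inequality, a family in $\cT^b$ can be isotoped within $\cT^b$ into any neighborhood of $\emptyset$. Theorem \ref{thm:interp} then deforms it to $\emptyset$ within $\cT^b$. Hence $H_*(\cT^b,\cS^b)=0$.
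\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
Let $g$ be bumpy with $\Ric_g>0$. By (F2) and the implicit function theorem, its finitely many minimal spheres and tori $\Sigma_i$ persist under small perturbations, with the same indices, and no others appear. Choose $f\in C^\infty(S^3)$ so that the numbers $\int_{\Sigma_i}f$ are distinct. They are the derivatives at $s=0$ of the corresponding areas in the metric $(1+sf)g$. This metric is therefore generic for small $s>0$. Apply Proposition \ref{prop:morse} to it, with $a=0$ and $b=\infty$.
\end{proof}

Together with (F3), this proof also shows that generic metrics are dense among metrics of positive Ricci curvature.

\section{Homology of the pair}\label{sec:homology}

The pair $(\cT,\cS)$ does not depend on the metric. In \S\S\ref{sec:family}--\ref{sec:classes} we use the round metric of $S^3\subset\R^4$ and write $c=2\pi^2$.

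\subsection{A 9-parameter family}\label{sec:family}
For a $2$-plane $V\subset\R^4$, put $q_V(x)=|\pi_Vx|^2-|\pi_{V^\perp}x|^2$. Let $\widetilde\cC$ be the manifold of these quadratic forms. Their zero sets are the Clifford tori, which thus form the manifold $\cC=\widetilde\cC/\pm$.

The oriented planes form $S^2\times S^2$. Reversal of orientation acts by the signs $(-,-)$, and passage to the orthogonal complement by $(+,-)$. So $\cC=\RP^2\times\RP^2$, with mod $2$ Betti numbers $1,2,3,2,1$, and the double cover $\widetilde\cC\to\cC$ is nontrivial on both factors. Its class $\lambda_\cC$ in $H^*(\cC)=\mathbb Z_2[\alpha,\beta]/(\alpha^3,\beta^3)$ therefore satisfies
\begin{equation}\label{eq:cube}
\lambda_\cC=\alpha+\beta,\qquad\lambda_\cC^3=\alpha^2\beta+\alpha\beta^2\ne0.
\end{equation}

Let $\mc L\subset L^2(S^3)$ be the $5$-dimensional space of affine functions. Take orthonormal coordinates $x_1,x_2$ on $V$ and $y_1,y_2$ on $V^\perp$. The Jacobi operator of $\{q_V=0\}$ is $\Delta+4$, and the eigenvalues of $-\Delta$ are $2(m^2+n^2)$, with $m,n\in\mathbb Z$. So the negative space of $\delta^2A$ is $\mc L$, and its kernel is spanned by the four products $x_iy_j$.

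Let $N=(\widetilde\cC\times\mc L)/\pm$, a vector bundle of rank $5$ over $\cC$. On a small closed disc bundle $D\subset N$, define the family of tori
\[
\Theta:D\to\cT,\qquad\Theta[q,\ell]=\{q+\ell=0\}.
\]
To first order in $\ell$, this is the normal graph of $-\ell/2$ over $\{q=0\}$. Hence $A\circ\Theta\le c$ on $D$, and $A\circ\Theta<c$ on $\partial D$.

\subsection{Nontrivial relative classes}\label{sec:classes}

\begin{proposition}\label{prop:classes}
There are surjections $\theta:H_{j+5}(\cT,\cS)\to H_j(\cC)$ such that $\theta(\sigma\smallfrown\lambda)=\theta(\sigma)\smallfrown\lambda_\cC$.
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} For a Caccioppoli set $G$, put $u=1_G-1_{S^3\setminus G}$. Let $\ell_u$ be the orthogonal projection of $u$ to $\mc L$, and let $M_u=\int_{S^3}u\,x\otimes x$. If $u=\sign q_V$, symmetry shows that $\ell_u=0$ and that $M_u$ is a positive multiple of $\pi_V-\pi_{V^\perp}$. So if $u$ is $L^1$-close to such a function, then $M_u$ has signature $(2,2)$. Let $q_u\in\widetilde\cC$ be the form associated with its positive spectral subspace. The pair $(q_u,\ell_u)$ is continuous and odd in $u$. For small $r$, we obtain a continuous map
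\[
Q:\mc U=\{\Gamma\in\cT:\cF(\Gamma,\cC)<r\}\to N,\qquad Q(\Gamma)=[q_u,\ell_u],
\]
and $Q^*\lambda_\cC=\lambda$ on $\mc U$.

Suppose that $G$ is within distance $r$ of a side of a Clifford torus and that $\ell_u=0$. Then $u-\sign q_u$ is orthogonal to $\mc L$. It is also orthogonal to the products $x_iy_j$ of coordinates adapted to $q_u$, because $M_u$ is block diagonal in these coordinates. Its $L^1$ norm tends to zero with $r$. Apply Lemma \ref{lem:min} with these nine functions; by rotational symmetry, the same radius works for all Clifford tori. For small $r$ we get $\Per(G)\ge c$, with equality only if $G$ is a side of a Clifford torus.

As in the proof of Theorem \ref{thm:interp}, it follows that the set
\[
\mc P=\{\Gamma\in\cT^b:\cF(\Gamma,\cC)\le r,\ \ell_u=0\}
\]
shrinks to $\cC$ as $b\downarrow c$. By Lemma \ref{lem:closed}, we can fix $b>c$ with $\mc P\subset\mc U\setminus\cS$. The set $\mc P$ is closed in $\cT^b$ and misses $\cT^c$. Put $\mc U^b=\mc U\cap\cT^b$. By (F4) and Proposition \ref{prop:regular}, $H_*(\cT,\cS)\cong H_*(\cT^b,\cS^b)$. Using excision and the Thom isomorphism, define $\theta$ as the composition
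\begin{align*}
H_*(\cT^b,\cS^b)\to H_*(\cT^b,\cT^b\setminus\mc P)&\cong H_*(\mc U^b,\mc U^b\setminus\mc P)\\
&\xrightarrow{\,Q_*\,}H_*(N,N\setminus\cC)\cong H_{*-5}(\cC).
\end{align*}
The formula for the cap product holds by naturality.

\emph{Step 2: surjectivity.} Shrink $D$ so that $\Theta(D)\subset\mc U^b$. For $u=\sign(q+\ell)$, the form $q_u$ is close to $q$, and
\[
\langle\ell_u,\ell\rangle=\int_{S^3}\bigl(\sign(q+\ell)-\sign q\bigr)\ell>0\qquad\text{if }\ell\ne0.
\]
Join $q_u$ to $q$ by the shortest geodesic, and $\ell_u$ to $\ell$ by a segment. This shows that $Q\circ\Theta:(D,\partial D)\to(N,N\setminus\cC)$ is homotopic to the inclusion. So every class in $H_*(N,N\setminus\cC)$ is represented by $Q_\#\Theta_\#\gamma$ for some relative cycle $\gamma$ of $(D,\partial D)$.

It remains to move the boundary of $\Theta_\#\gamma$ into $\cS$. Choose $a<c$ with $\Theta(\partial D)\subset\cT^a$. By (F2) and (F4), a generic metric $g'$ close enough to the round one has no minimal torus of area less than $a$. Its sublevel set also satisfies $\Theta(\partial D)\subset\cT^a_{g'}\subset\cT^c$. By Proposition \ref{prop:morse}, $H_*(\cT^a_{g'},\cS^a_{g'})=0$. So there is a chain $\gamma'$ in $\cT^c$ such that $\Theta_\#\gamma+\gamma'$ is a cycle of $(\cT^b,\cS^b)$. Since $\gamma'$ misses $\mc P$, this cycle maps to the class of $Q_\#\Theta_\#\gamma$.
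\end{proof}

\subsection{Lusternik--Schnirelmann theory}
For a metric $g$ and a nonzero class $\sigma\in H_*(\cT,\cS)$, put
\[
W_g(\sigma)=\inf\{a:\sigma\text{ lies in the image of }H_*(\cT^a,\cS^a)\}.
\]
This number is finite and depends continuously on $g$. If $g$ is generic, it is the area of a minimal torus, since by Proposition \ref{prop:morse} the image does not grow across an interval that contains no such area. By density and (F2), the same holds whenever $\Ric_g>0$.

The next lemma is a version of \cite[Theorem 6.1]{MN17}. Changing the metric away from the tori is an idea used in \cite{CL}, and the use of a small ball to choose a side appears in \cite[\S2.2]{WZ2}.

\begin{lemma}\label{lem:LS}
Suppose that $\Ric_g>0$ and that $g$ has finitely many minimal tori. If $\sigma\smallfrown\lambda\ne0$, then $W_g(\sigma\smallfrown\lambda)<W_g(\sigma)$.
\end{lemma}

\begin{proof}
Choose a smooth $\chi\ge0$ that vanishes near all the minimal tori and equals $1$ on a small ball $B$. By (F2), for small $s$ every minimal torus of $g_s=(1+s\chi)g$ lies in the open set where $\chi$ vanishes identically. So $g_s$ and $g$ have the same minimal tori, with the same areas. The function $W_{g_s}(\sigma)$ is continuous in $s$ and takes values in a finite set, so it is a constant $W$. Fix such an $s>0$.

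By the relative isoperimetric inequality, there is $\delta>0$ such that no surface in the open set $\mc V=\{\Gamma:\int_\Gamma\chi<\delta\}$ bisects the volume of $B$. Choosing the side that contains most of $B$ trivializes the double cover over $\mc V$. So $\lambda$ is represented by a cocycle that vanishes on simplices in $\mc V$.

Represent $\sigma$ by a relative cycle $\gamma$ on which
\[
A_{g_s}(\Gamma)=A(\Gamma)+s\int_\Gamma\chi<W+s\delta/2.
\]
Its support is covered by the open sets $\mc V$ and $\cT^{W-s\delta/2}$. After subdivision, each simplex of $\gamma$ lies in one of them. The simplices in $\mc V$ contribute nothing to $\gamma\smallfrown\lambda$. Thus $\gamma\smallfrown\lambda$ is a relative cycle in $\cT^{W-s\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Ric_g>0$. We may assume that there are finitely many minimal tori. By Proposition \ref{prop:classes}, there is $\sigma\in H_9(\cT,\cS)$ with $\theta(\sigma)=[\cC]$. By \eqref{eq:cube} and Poincar\'e duality, $\sigma\smallfrown\lambda^3\ne0$. Lemma \ref{lem:LS} gives
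\[
W_g(\sigma\smallfrown\lambda^3)<W_g(\sigma\smallfrown\lambda^2)<W_g(\sigma\smallfrown\lambda)<W_g(\sigma),
\]
and these numbers are the areas of four distinct embedded minimal tori.

If $g$ is also bumpy, Theorem \ref{thm:morse} and Proposition \ref{prop:classes} show that there are at least $1,2,3,2,1$ embedded minimal tori of index $5,6,7,8,9$, respectively.
\end{proof}

\end{document}
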